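\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\ran}{\operatorname{ran}}
\newcommand{\jx}{\langle x\rangle}
\newcommand{\Vs}{V_{\rm sr}}
\newcommand{\cP}{\mathcal P}
\newcommand{\cN}{\mathcal N}
\newcommand{\cB}{\mathcal B}

\begin{document}
\title[Wave operators for rough slowly decaying coefficients]{Wave operators for the wave equation with rough slowly decaying coefficients: existence, range, and incompleteness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the wave equation generated by $-\dv(I+V)\nabla$ in $\R^d$, $d\ge2$. We prove that the wave operators exist when $V$ is measurable, satisfies Simon's $L^2$ condition, and its radial entry is the divergence of a field with square summable radial majorant. When $V$ has such a majorant too, we identify their ranges. Answering a question of Denisov, we show that they can be incomplete, even for smooth $V$ that decays almost like $|x|^{-1}$. For $d\ge4$, we show that existence can fail if the field is only assumed to satisfy Simon's condition.
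\end{abstract}
\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

This paper concerns the long time behavior of waves in a medium described by
\[
D=-\dv (a\nabla),\qquad a=I+V,\qquad x\in\R^d,\quad d\ge2 .
\]
Here $V$ is a measurable real symmetric matrix function, $\Lambda^{-1}\le a\le\Lambda$ for some $\Lambda$, and $D$ is defined by its quadratic form. The group $e^{-it\sqrt D}$ solves $u_{tt}+Du=0$. With $H_0=-\Delta$, the wave operators are
\[
W^\pm=\operatorname*{s-lim}_{t\to\pm\infty}W(t),\qquad W(t)=e^{it\sqrt D}e^{-it\sqrt{H_0}} .
\]
We write $q\in\ell^pL^\infty$ if the numbers $\operatorname{ess\,sup}_{j\le|x|<j+1}|q(x)|$, $j\ge0$, form a sequence in $\ell^p$. Our starting point is the main result of Denisov \cite[Theorem 1.2]{D}:

\smallskip
{\it Let $d=3$ and let $V=\dv Q$ be scalar, with $\|V\|_\infty<1$ and $Q\in C^2$. If $\partial^\alpha Q\in\ell^2L^\infty$ for all $|\alpha|\le2$, then $W^\pm$ exist.}
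\smallskip

That work was motivated by Simon's condition \cite{S}
\begin{equation}\label{S}
\int_{\R^d}|V(x)|^2\jx^{1-d}dx<\infty ,
\end{equation}
which is weaker than $V\in \ell^2L^\infty$ because it averages over directions. Our first theorem needs no smoothness, and \eqref{S} is the only decay it asks of $V$ itself.

\begin{theorem}\label{T1}
Let $d\ge2$. Assume \eqref{S} and suppose that, in the sense of distributions,
\begin{equation}\label{O}
V_{rr}:=V\hat x\cdot\hat x=\dv Q+\Vs-P,
\end{equation}
where $Q\in\ell^2L^\infty$ and $\Vs\in\ell^1L^\infty$ are real, $0\le P\in L^\infty$, and $\int P\jx^{1-d}dx<\infty$. Then $W^\pm$ exist.
\end{theorem}

Thus only one entry of the matrix has to oscillate, and $V$ need not tend to zero. Extensions to other dimensions and to an additional term $\Vs$ were anticipated, without proof, in \cite{D}.

Denisov asked whether $W^\pm$ are complete, i.e., whether their ranges fill the a.c.\ subspace of $D$ \cite[Part 2, Question 1]{D}. The next two theorems describe the ranges and give a negative answer within his class.

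\begin{theorem}\label{T2}
Let $V\in\ell^2L^\infty$ satisfy \eqref{O} with $P=0$, and let $\Pi^\pm$ be the orthogonal projection onto $\ran W^\pm$. Then, for every $g\in L^2(\R^d)$,
\[
\|\Pi^\pm g\|=\lim_{\tau\to\infty}\ \lim_{t\to\pm\infty}\big\|1_{\{|x|>|t|-\tau\}}\,e^{-it\sqrt D}g\big\| .
\]
\end{theorem}

\begin{theorem}\label{T3}
Let $d\ge2$ and $\varepsilon>0$. There is a smooth field $Q$ with
\[
|\partial^\alpha Q(x)|\le C_\alpha\,\frac{(\log\log(|x|+20))^{1+\varepsilon}}{1+|x|}\qquad\text{for all }\alpha,
\]
such that $V=\dv Q$ satisfies $\|V\|_\infty<1$ and the following holds. Each of the spaces $(\ran W^\pm)^\perp$ contains a reducing subspace on which $D$ is unitarily equivalent to $H_0$.
\end{theorem}

So the wave operators can miss a.c.\ spectrum of infinite multiplicity on all of $[0,\infty)$. The power of $|x|$ here is optimal, since they are complete when $|V|\lesssim\jx^{-1-\varepsilon}$ \cite{Ku}.

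One would like to impose Simon's condition on $Q$ as well. At least for $d\ge4$, this is impossible.

\begin{theorem}\label{T4}
Let $d\ge4$. There is a smooth bounded field $Q$ such that $V=\dv Q$ satisfies $\|V\|_\infty\le1/2$ and
\[
\int_{\R^d}\big(|V|+|Q|^2\big)\jx^{1-d}dx<\infty ,
\]
but neither $W^+$ nor $W^-$ exists.
\end{theorem}

This also shows that the sign condition on $P$ in Theorem \ref{T1} cannot be dropped for $d\ge4$. We do not know whether Theorem \ref{T4} holds for $d=2,3$.

\medskip
In one dimension, scattering for wave equations at the $L^2$ threshold is well understood; see \cite{D1} and the work of Bessonov and Denisov \cite{BD}. For Schr\"odinger operators, Becker and Yang \cite{BY} recently showed that \eqref{S} alone is compatible with pure point spectrum. Their potentials are nonnegative and so do not oscillate. Additional scattering channels for Schr\"odinger operators were constructed by Yafaev \cite{Y1,Y2}. In Kiselev's one-dimensional example \cite{Ki}, what the wave operators miss is singular continuous spectrum.

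We work in the time domain and do not use Green's function. Part 1 rests on Alinhac's ghost weight \cite{A}. The resulting estimate is a time-dependent relative of the a priori bounds in \cite{D}, and the integration by parts in $\dv Q$ comes from there. Theorem \ref{T3} uses an expanding version of the Bragg fiber of optics \cite{YYM}, in which the guided wave is a Jackiw--Rebbi type zero mode \cite{JR}. For Theorem \ref{T4} we construct a thin waveguide with a degenerate threshold resonance. We combine it with the effective potential of a dilute array, as in Cioranescu--Murat \cite{CM}, and with the isotropic approximation of Marino--Spagnolo \cite{MS}.

\medskip\noindent{\bf Notation}
\begin{itemize}
\item $r=|x|$, $\hat x=x/r$, $\jx=(1+|x|^2)^{1/2}$, $n=d-1$, and $Q_r=Q\cdot\hat x$.
\item $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ refer to $L^2$. The dot product is bilinear.
\item $\mu(s)=(1+s^2)^{-1}$. Inside an integral over $x$, $\mu$ stands for $\mu(r-t)$.
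\item $\cN$ is the set of $f$ with $\hat f\in C_c^\infty(\R^d\setminus\{0\})$, normalized so that $\sqrt{H_0}$ multiplies $\hat f$ by $|\xi|$.
\item Complex conjugation exchanges $t\to+\infty$ and $t\to-\infty$, so we treat only the first limit.
\end{itemize}

\section{Part 1. Existence and range of the wave operators}

\subsection{Formulation of the main estimate}
The operator $L=\nabla+\hat x\,\partial_t$ annihilates every function of $r-t$. We call $u=e^{-it\sqrt D}g$ \emph{band-limited} if $g\in\ran 1_{[0,b]}(\sqrt D)$ for some $b$. In that case $u\in C^\infty(\R;H^1)$ and $\|\partial_t^ju\|_{H^1}\le C(b,j,\Lambda)\|g\|$.

\begin{theorem}\label{ghost}
If \eqref{O} holds and $u$ is band-limited, then
\[
\int_\R\int_{\R^d}\mu(r-t)\big(|Lu|^2+|Lu_t|^2+P|u_t|^2\big)dx\,dt\le C(b,V)\|g\|^2 .
\]
\end{theorem}

After some auxiliary results, we prove this estimate and a bilinear companion. Theorems \ref{T1} and \ref{T2} follow from the two.

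\subsection{Auxiliary results}
For a bounded function $q$, put $q^*(t)=\operatorname{ess\,sup}_x\mu(r-t)|q(x)|$. Splitting $\R^d$ into unit shells shows that $q^*\in L^1(\R)$ if $q\in\ell^1L^\infty$. Also $q^*(t)\to0$ as $t\to\infty$ if $q$ vanishes at infinity.

\begin{lemma}\label{free}
Let $f\in\cN$ and $w=e^{-it\sqrt{H_0}}f$. For $t\ge1$ and every $N$,
\begin{equation}\label{pt}
|w|+t|Lw|\le C_N\jx^{-n/2}\mu(r-t)^N .
\end{equation}
Moreover, with a constant $c_d\neq0$,
\begin{equation}\label{rad}
\|w(t)-r^{-n/2}F(r-t,\hat x)\|\to0,\qquad F(s,\omega)=c_d\int_0^\infty e^{i\beta s}\beta^{n/2}\hat f(\beta\omega)\,d\beta .
\end{equation}
\end{lemma}

\begin{proof}
The bound for $w$ and \eqref{rad} are the classical consequences of stationary phase on the sphere, followed by integration by parts in $|\xi|$. The function $(t\nabla+x\partial_t)w$ is a free wave whose initial value has Fourier transform $\nabla_\xi(|\xi|\hat f)$. Since $tL=(t\nabla+x\partial_t)+(t-r)\hat x\partial_t$, the bound for $Lw$ follows.
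\end{proof}

\begin{lemma}\label{inter}
Let $w$ be as above, $\varphi\in C_c[0,\infty)$, and $\epsilon>0$. For $t\ge1$,
\[
\|(\varphi(\sqrt D)-\varphi(\sqrt{H_0}))w(t)\|\le\epsilon+C(f,\varphi,\epsilon,\Lambda)\Big(\int|V|^2\jx^{-n}\mu\,dx\Big)^{1/2}.
\]
If $V$ vanishes at infinity, then $\varphi(\sqrt D)-\varphi(\sqrt{H_0})$ is compact from $L^2$ to $H^1$.
\end{lemma}

\begin{proof}
Let $R=(D+1)^{-1}$ and $R_0=(H_0+1)^{-1}$. Then $R-R_0=R\dv V\nabla R_0$, and $R\dv:L^2\to H^1$ has norm at most $C(\Lambda)$. Hence
\[
\|(R^k-R_0^k)w\|\le C\sum_{j=1}^k\|V\nabla R_0^jw\|.
\]
Apply \eqref{pt} and approximate $\varphi(\sqrt\lambda)$ uniformly by polynomials in $(\lambda+1)^{-1}$. This gives the first claim.

If $V$ vanishes at infinity, $V\nabla R_0$ is compact. So $R-R_0:L^2\to H^1$ is compact, and $\psi(D)-\psi(H_0)$ is compact in $L^2$ for $\psi\in C_c[0,\infty)$. Take $\psi(\lambda)=(\lambda+1)\varphi(\sqrt\lambda)$ and write the difference as $(R-R_0)\psi(D)+R_0(\psi(D)-\psi(H_0))$.
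\end{proof}

\subsection{Energy identities}
Under \eqref{O}, both $Q$ and $\dv Q$ are bounded. Since $\nabla=L-\hat x\partial_t$, every $\Phi\in C^1(\R;W^{1,1})$ satisfies
\begin{equation}\label{ibp}
\int\Phi\dv Q\,dx=-\int Q\cdot L\Phi\,dx+\frac d{dt}\int Q_r\Phi\,dx .
\end{equation}

\begin{proof}[Proof of Theorem \ref{ghost}]
Let $e=|u_t|^2+a\nabla u\cdot\nabla\bar u$ and $\mathcal M(s)=\int_{-\infty}^s\mu$. Testing the equation with $\mathcal M(r-t)\bar u_t$ gives
\[
\frac d{dt}\int\mathcal M(r-t)e=-\int\mu\,\big(e+2\operatorname{Re}(\bar u_t\,a\nabla u\cdot\hat x)\big)=-\int\mu\, aLu\cdot L\bar u+\int\mu V_{rr}|u_t|^2 .
\]
Insert \eqref{O} and use \eqref{ibp} with $\Phi=\mu|u_t|^2$. For $\mathcal E=\int(\mathcal M(r-t)e-\mu Q_r|u_t|^2)dx$, we obtain
\begin{equation}\label{en}
\mathcal E'+\int\mu\big(aLu\cdot L\bar u+P|u_t|^2\big)=\int\mu\big(\Vs|u_t|^2-2\operatorname{Re}(\bar u_t\,Q\cdot Lu_t)\big).
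\end{equation}
Note that $|\mathcal E|\le C\|g\|^2$. For $0<\epsilon\le1$, consider the finite quantities
\[
X=\iint\mu(\epsilon t)\mu(r-t)\big(|Lu|^2+P|u_t|^2\big),\qquad Y=\iint\mu(\epsilon t)\mu(r-t)|Lu_t|^2 .
\]
Multiply \eqref{en} by $\mu(\epsilon t)$, whose total variation is $2$, and integrate over $t\in\R$. Since $\Vs^*$ and $(|Q|^2)^*$ are integrable,
\begin{equation}\label{XY}
X\le C\|g\|^2+C\|g\|\,Y^{1/2}.
\end{equation}

The right side contains one derivative more than the left. We recover it from a Bernstein inequality in time. Choose a Schwartz function $K$ with $\int K(s)e^{is\lambda}ds=-i\lambda$ on $[0,b]$. Then $u_t(t)=\int K(s)u(t-s)ds$, and this convolution commutes with $L$. We also have
\[
\mu(\epsilon t)\mu(r-t)\le 4(1+s^2)^2\mu(\epsilon(t-s))\mu(r-t+s).
\]
Minkowski's inequality gives $Y\le CX$, with $C$ independent of $\epsilon$. By \eqref{XY}, $X+Y\le C\|g\|^2$. Now let $\epsilon\to0$.
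\end{proof}

Let $u$ be a band-limited wave for $D$ and $w$ a band-limited wave for $H_0$. Let $m$ be either the constant $1$ or a real Schwartz function, and put
\[
\cB(t)=\int m(r-t)\big(u_t\bar w_t+\nabla u\cdot\nabla\bar w\big)dx,\qquad \zeta=m(r-t)w_t .
\]

\begin{lemma}\label{bil}
Assume \eqref{O} and let $G=|V|+|Q|$. Then
\begin{align*}
\Big|\frac d{dt}\Big(\cB+\int Q_ru_t\bar\zeta_t\Big)\Big|\le{}&\int|m'||Lu||Lw|+\int G\,(|Lu|+|Lu_t|)(|\nabla\zeta|+|\zeta_t|)\\
&+\int G\,|u_t|(|L\zeta|+|L\zeta_t|)+\int(|\Vs|+P)|u_t||\zeta_t| .
\end{align*}
\end{lemma}

\begin{proof}
Test the equation for $u$ with $m\bar w_t$ and the equation for $\bar w$ with $mu_t$. This yields
\[
\cB'=-\int m'Lu\cdot L\bar w-\int V\nabla u\cdot\nabla\bar\zeta .
\]
Next,
\[
V\nabla u\cdot\nabla\bar\zeta=VLu\cdot\nabla\bar\zeta-u_t\,V\hat x\cdot L\bar\zeta+V_{rr}u_t\bar\zeta_t .
\]
In the last term, insert \eqref{O} and use \eqref{ibp} with $\Phi=u_t\bar\zeta_t$.
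\end{proof}

\subsection{The proofs of main results}

\begin{proof}[Proof of Theorem \ref{T1}]
Take $m=1$ and $w=e^{-it\sqrt{H_0}}f$ with $f\in\cN$. The function
\[
\nu(t)=\int(G^2+P)\jx^{-n}\mu(r-t)\,dx
\]
is integrable and tends to zero. The bound \eqref{pt} holds for all derivatives of $w$. By the Cauchy--Schwarz inequality and Theorem \ref{ghost}, the integral over $t>T$ of the right side in Lemma \ref{bil} is at most
\[
C\|g\|\Big[\Big(\int_T^\infty\nu\Big)^{1/2}+\int_T^\infty t^{-1}\nu^{1/2}dt+\int_T^\infty\Vs^*\Big].
\]
Also $|\int Q_ru_t\bar\zeta_t|\le C\|g\|\nu(t)^{1/2}$. Hence $\cB(t)$ converges as $t\to\infty$, uniformly over $g$ in the unit ball of $\ran 1_{[0,b]}(\sqrt D)$.

Choose a real $\chi\in C_c(0,\infty)$ with $\chi(\sqrt{H_0})f=f$, and take $g=\chi(\sqrt D)h$ with $\|h\|\le1$. By Lemma \ref{inter},
\[
\cB(t)=\langle\sqrt Du,\sqrt{H_0}w\rangle+\langle u,H_0w\rangle=2\langle h,W(t)H_0f\rangle+o(1)
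\]
uniformly in $h$. Thus $W(t)H_0f$ converges in norm. Since $H_0\cN=\cN$ is dense, $W^+$ exists.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
For $g\in\ran W^+$, the formula follows from \eqref{rad} and density. It remains to show that, for $g\perp\ran W^+$ and $u=e^{-it\sqrt D}g$,
\begin{equation}\label{goal}
\|1_{\{r>t-\tau\}}u(t)\|\to0\qquad\text{for every }\tau .
\end{equation}
The space $(\ran W^+)^\perp$ reduces $D$, and $\ker D=0$. So we may assume that $g\in\ran1_{[1/b,b]}(\sqrt D)$. Replacing $g$ by $D^{-1/2}g$, we see that it suffices to prove \eqref{goal} for $u_t$.

\emph{The region ahead of the light cone.} Apply \eqref{en} and Theorem \ref{ghost} to the wave $u(\cdot-\tau)$, and integrate from $\tau$ to $\tau+t$. For all $t>0$,
\begin{multline*}
\int\mathcal M(r-t-\tau)|u_t(t)|^2\le\int\mathcal M(r-\tau)e(0)\\
+C\|g\|^2\Big[\sup_{s\ge\tau}Q^*(s)+\int_\tau^\infty\Vs^*+\Big(\int_\tau^\infty(|Q|^2)^*\Big)^{1/2}\Big].
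\end{multline*}
Therefore $\sup_{t>0}\|1_{\{r>t+\tau\}}u_t(t)\|\to0$ as $\tau\to\infty$.

\emph{A neighborhood of the cone.} Fix a Schwartz function $m>0$ whose Fourier transform is supported in $(-\frac1{4b},\frac1{4b})$. The square of the modulus of a suitable band-limited function, convolved with a Gaussian, will do. It remains to prove that
\begin{equation}\label{near}
\int m(r-T)|u_t(T)|^2dx\to0\qquad\text{as }T\to\infty.
\end{equation}
Let $w=e^{-it\sqrt{H_0}}f$, where $f$ is any function in $\ran1_{[1/(2b),2b]}(\sqrt{H_0})$. We have
\[
|\nabla\zeta|+|\zeta_t|\le C\mu\,(|w_t|+|w_{tt}|+|\nabla w_t|),\qquad |L\zeta|+|L\zeta_t|\le C\mu\,(|Lw_t|+|Lw_{tt}|).
\]
Now $(G^2)^*\in L^1$, and Theorem \ref{ghost} applies to $u$ and, with $V=0$, to $w$ and $w_t$. After the Cauchy--Schwarz inequality, each term in Lemma \ref{bil}, integrated over $t>T$, contains the tail of a convergent integral that does not depend on $f$. Hence $\cB(\infty)$ exists and
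\begin{equation}\label{unif}
|\cB(T)-\cB(\infty)|\le\epsilon(T)\|f\|,
\end{equation}
where $\epsilon(T)\to0$ and $\epsilon(T)$ is independent of $f$.

We claim that $\cB(\infty)=0$. By density we may take $f\in\cN$. Integration by parts gives
\[
\cB=\langle u_t,mw_t\rangle-\langle u,m\Delta w+m'\partial_rw\rangle,
\]
and $\|\partial_rw+w_t\|\to0$ by \eqref{pt}. Multiplication by $m$ or $m'$ keeps the frequencies of the profile in \eqref{rad} inside a compact subset of $(0,\infty)$. So each of $mw_t$, $m\Delta w$, $m'w_t$ equals $e^{-it\sqrt{H_0}}f_1+o(1)$ for some $f_1\in\cN$. Both $g$ and $\sqrt Dg$ are orthogonal to $W^+f_1$, and the claim follows.

Take a real $\chi\in C_c(\frac1{2b},2b)$ equal to $1$ on $[1/b,b]$. Given $T$, use \eqref{unif} for the free wave with $w(T)=\chi(\sqrt{H_0})u(T)$. We get $\cB(T)\to0$. By Lemma \ref{inter}, the differences $u(T)-w(T)$ and $u_t(T)-w_t(T)$ stay in compact subsets of $H^1$ and $L^2$, respectively. Multiplication by $m(r-T)$ tends to zero strongly, hence uniformly on compact subsets of $L^2$. Thus
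\[
\cB(T)=\int m(r-T)\big(|u_t|^2+|\nabla u|^2\big)dx+o(1),
\]
which proves \eqref{near}.
\end{proof}

\section{Part 2. Waveguides: incompleteness and nonexistence}

In this part $x=(z,y)\in\R\times\R^n$. We first construct a guide in which waves travel more slowly than light and prove Theorem \ref{T3}. The remaining subsections prove Theorem \ref{T4}.

\subsection{Slow channels}
\begin{proof}[Proof of Theorem \ref{T3}]
\emph{Step 1. One guide.} Fix $\eta>0$, $0<\varrho\le1/4$, a number $p>2$ with $p/(p-2)<1+\varepsilon$, and a large $R$. Let $\vartheta$ be smooth, with $0\le\vartheta\le1$, $\vartheta=0$ on $(-\infty,1]$ and $\vartheta=1$ on $[2,\infty)$. Put $\xi=y/z$ and
\[
\gamma(s)=\frac{s}{(\varrho^2-s^2)^p},\qquad\delta(z)=(\log\log z)^{-1/(p-2)},\qquad
\Theta=\vartheta(z/R)\prod_{j=1}^n\vartheta\Big(\frac{\varrho^2-\xi_j^2}{\delta(z)}\Big).
\]
Define
\[
M_j=z^{-1}\gamma(\xi_j)\Theta,\qquad Q=-\eta^{-1}\big(0,M_1\cos2\eta y_1,\dots,M_n\cos2\eta y_n\big).
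\]
These functions are smooth and supported in the cone $\mathcal C=\{z\ge R,\ \max_j|\xi_j|\le\varrho\}$. We have $|\partial^\alpha M_j|\le C_\alpha z^{-1}\delta^{-p}(z\delta)^{-|\alpha|}$. Consequently, with constants independent of $R$,
\begin{equation}\label{Qb}
|\partial^\alpha Q|\le C_\alpha z^{-1}(\log\log z)^{p/(p-2)} .
\end{equation}
Moreover $V=\dv Q$ equals $2\sum_jM_j\sin2\eta y_j$, up to a term that is $O(z^{-3/2})$ together with its gradient.

\emph{Step 2. Guided modes.} For $\beta\in[2\eta,3\eta]$ set
\[
\kappa=\sqrt{\beta^2+n\eta^2},\qquad v=\eta/\beta\ge1/3,\qquad c=(\kappa^2-2\eta^2)/(2\beta)>0,
\]
and
\[
F(s)=\exp\Big(-c\int_0^s\frac{\gamma(s')\,ds'}{\sqrt{v^2-s'^2}}\Big)\quad\text{for }|s|<\varrho,\qquad F(s)=0\quad\text{otherwise}.
\]
The function $F$ is smooth in $(\beta,s)$. Both $F$ and $\gamma F$ are $O(\exp(-c_1(\varrho^2-s^2)^{1-p}))$, with all derivatives, for some $c_1>0$. For $\sigma\in\{\pm1\}^n$, let
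\[
k_\sigma=(\beta,\eta\sigma),\qquad\Psi_\sigma=\prod_j(vz-\sigma_jy_j)^{-1/2}F(\xi_j)=z^{-n/2}G_\sigma(\beta,\xi).
\]
Let $\sigma^j$ be $\sigma$ with the $j$th sign reversed. The field $\partial_z+v\sigma_j\partial_{y_j}$ annihilates $vz-\sigma_jy_j$ and sends $\xi_j$ to $\sigma_j(v-\sigma_j\xi_j)/z$. This gives the exact identity
\begin{equation}\label{tr}
2k_\sigma\cdot\nabla\Psi_\sigma=-\frac{\kappa^2-2\eta^2}{z}\sum_j\sigma_j\gamma(\xi_j)\Psi_{\sigma^j}.
\end{equation}
With $k_{\sigma,j}=k_\sigma+2\eta\sigma_je_{y_j}$, define
\[
\Phi_\beta=\sum_\sigma\Psi_\sigma e^{ik_\sigma\cdot x}+i\,\frac{\kappa^2+2\eta^2}{8\eta^2}\sum_{\sigma,j}\sigma_jM_j\Psi_\sigma e^{ik_{\sigma,j}\cdot x}.
\]

We compute $(D-\kappa^2)\Phi_\beta$ using $-\dv(e^{il\cdot x}\nabla e^{ik\cdot x})=k\cdot(k+l)e^{i(k+l)\cdot x}$. Applied to the first sum, $-\dv V\nabla$ produces two kinds of leading terms:
\[
-i\sigma_j(\kappa^2-2\eta^2)M_j\Psi_{\sigma^j}e^{ik_\sigma\cdot x}\qquad\text{and}\qquad-i\sigma_j(\kappa^2+2\eta^2)M_j\Psi_\sigma e^{ik_{\sigma,j}\cdot x}.
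\]
The second kind is cancelled by the second sum in $\Phi_\beta$, because $|k_{\sigma,j}|^2-\kappa^2=8\eta^2$. The first kind combines with $-2ik_\sigma\cdot\nabla\Psi_\sigma$ by \eqref{tr}. For $z>2R$ we obtain
\begin{equation}\label{res}
(D-\kappa^2)\Phi_\beta=i(\kappa^2-2\eta^2)\frac{1-\Theta}{z}\sum_{\sigma,j}\sigma_j\gamma(\xi_j)\Psi_{\sigma^j}e^{ik_\sigma\cdot x}+\mathcal R .
\end{equation}
Here $\mathcal R$ is a finite sum of terms $z^{-n/2}e^{i\beta z}b(x)G(\beta,\xi)$, in which $|b|\le Cz^{-3/2}$ and $G$ is smooth and supported in $\max_j|\xi_j|\le\varrho$.

\emph{Step 3. Wave packets.} For $h\in C_c^\infty(2\eta,3\eta)$, put
\[
u(t)=\vartheta(z/R)\int e^{-i\kappa t}\Phi_\beta\,h(\beta)\,d\beta .
\]
This function is supported in $\mathcal C$, where $dx=z^ndz\,d\xi$. For $G$ as above, let $I_G=\int e^{i(\beta z-\kappa t)}Gh\,d\beta$. By Plancherel's theorem,
\[
\int|I_G|^2dz=2\pi\int|Gh|^2d\beta\qquad\text{for every }\xi.
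\]
Let $J\subset(0,\infty)$ be a small compact neighborhood of the range of $d\kappa/d\beta$. If $z/t\notin J$, integration by parts gives $I_G=O((t+|z|)^{-N})$ for all $N$. So only $z/t\in J$ matters. We draw three conclusions.

(a) If $z>2R$ and $\Theta\ne1$, then $\varrho^2-\xi_j^2\le2\delta(z)$ for some $j$. At such points
\[
|\gamma(\xi_i)G_\sigma|\le C\exp\big(-c_2(\log\log z)^{(p-1)/(p-2)}\big)\le C(\log z)^{-2}\qquad\text{for all }i,\sigma.
\]
By \eqref{res}, $\|u_{tt}+Du\|\le Ct^{-1}(\log t)^{-2}$ for large $t$.

(b) One integration by parts in $\xi$ shows that the terms with different $\sigma$ become orthogonal as $t\to\infty$. The second sum in $\Phi_\beta$ contributes $o(1)$. Hence
\[
\lim\|u_t\|^2=2\pi\sum_\sigma\iint\kappa^2|G_\sigma h|^2d\beta\,d\xi\asymp\|h\|^2,\qquad\limsup\|\nabla u\|\le C\|h\| .
\]

(c) We have $d\kappa/d\beta\le(1+n/9)^{-1/2}$, while $|x|\le(1+n/16)^{1/2}z$ in $\mathcal C$. Hence $\|1_{\{r>v_0t\}}u_t\|\to0$ for some $v_0<1$.

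By (a) and Cook's argument, the limits
\[
\Omega_\pm h=\lim_{t\to+\infty}e^{\pm it\sqrt D}(\sqrt Du\pm iu_t)
\]
exist. By (b), they extend to bounded operators on $L^2(2\eta,3\eta)$. Translation in time gives $\Omega_\pm e^{-is\kappa}=e^{\mp is\sqrt D}\Omega_\pm$. Since $\kappa$ and $-\sqrt D$ have disjoint spectra, $\Omega_-=0$. Therefore
\begin{equation}\label{chan}
e^{-it\sqrt D}\Omega_+h=2iu_t(t)+o(1).
\end{equation}
By (b), $\Omega_+$ is bounded below. Its range is thus closed and reduces $D$. The polar decomposition shows that on this range $\sqrt D$ is unitarily equivalent to multiplication by $\kappa$. So it has simple Lebesgue spectrum $[\eta\sqrt{n+4},\eta\sqrt{n+9}]$ there. By (c), \eqref{chan} and \eqref{rad}, the range is orthogonal to $\ran W^+$.

\emph{Step 4. Infinitely many guides.} Steps 2 and 3 use only the values of $V$ in $\mathcal C$. Take rotated copies $Q_i$ of the construction, with $\varrho_i\to0$ and pairwise disjoint cones. Choose $\eta_i$ so that the above intervals cover every positive number infinitely often. Because $p/(p-2)<1+\varepsilon$, \eqref{Qb} allows us to choose $R_i\to\infty$ so large that $|\dv Q_i|\le1/2$ and $Q_i$ obeys the bounds of the theorem, with constant $1$, for $|\alpha|\le i$. Put $Q=\sum Q_i$. The wave operators exist by Theorem \ref{T1}. By \eqref{chan}, the channels of different guides are orthogonal. On their sum, $D$ has Lebesgue spectrum of infinite multiplicity on $[0,\infty)$, as $H_0$ does.
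\end{proof}

\subsection{A guide with a degenerate resonance}
From now on $n\ge3$. For real $A\in C_c^\infty(\R^n;\R^n)$ and $U,B\in C_c^\infty(\R^n)$ with $B\ge0$, consider
\begin{equation}\label{mat}
a(y)=\begin{pmatrix}1+|A|^2-U&A^T\\A&(1+B)I\end{pmatrix},\qquad
\cP(\beta)=-(\nabla+i\beta A)^2-\beta^2U-\dv B\nabla .
\end{equation}
Then $-\dv a\nabla(e^{i\beta z}\psi(y))=e^{i\beta z}(\beta^2+\cP(\beta))\psi$.

As a map $\dot H^1(\R^n)\to\dot H^{-1}(\R^n)$, the operator $\cP(\beta)$ is a compact perturbation of the invertible operator $\cP(0)$. By the analytic Fredholm theorem, its inverse is meromorphic in $\beta$. So, for real $\beta$ outside a discrete set, there is a unique $\phi_\beta\in\dot H^1$ with $\cP(\beta)(1+\phi_\beta)=0$. The function $q_\beta=\cP(\beta)1$ belongs to $C_c^\infty$, and
\begin{equation}\label{al}
\alpha(\beta):=\int\Delta\phi_\beta\,dy=\int q_\beta\,dy-\langle\cP(\beta)^{-1}q_\beta,q_\beta\rangle\in\R .
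\end{equation}

\begin{lemma}\label{pole}
There are $A,U,B$ with arbitrarily small sup norms such that $\alpha$ has a pole of order $k\ge2$ at $\beta=1$.
\end{lemma}

\begin{proof}
We prescribe a zero mode that has a vortex and then read off the coefficients. Let
\[
\psi=\psi_1(|y|)+iy_1\psi_2(|y|)
\]
with smooth real $\psi_1,\psi_2$. We take $\psi_1(s)$ equal to $-1$ for $s\le2/3$, to $1-s^{2-n}$ near $s=1$, and to $s^{2-n}$ for $s\ge2$, with no zero other than $s=1$. We take $\psi_2$ supported in $(2/3,2)$ and equal to $1$ near $s=1$. Then $\psi\in\dot H^1$. Its zero set $Z=\{|y|=1,\ y_1=0\}$ is nondegenerate and has codimension two. Moreover, $\Delta\psi$ has compact support in the connected open set $O=\{1/2<|y|<3\}\setminus Z$.

The field $J_0=\operatorname{Im}(\bar\psi\nabla\psi)$ has compact support. Thus $\dv J_0=\operatorname{Im}(\bar\psi\Delta\psi)\in C_c^\infty(O)$ has integral zero, and there is $J_1\in C_c^\infty(O)$ with $\dv J_1=-\dv J_0$. Mollifying the tangent field of a small loop around $Z$, we get a divergence free $J_2\in C_c^\infty(O)$ with
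\[
\int J_2\cdot J_0|\psi|^{-2}=\int J_2\cdot\nabla\arg\psi=2\pi .
\]
For real $s$, put
\[
A=(J_1+sJ_2)|\psi|^{-2},\qquad U=-\psi^{-1}(\nabla+iA)^2\psi .
\]
Both belong to $C_c^\infty(O)$. The function $U$ is real, because $\operatorname{Im}(\bar\psi(\nabla+iA)^2\psi)=\dv(J_0+|\psi|^2A)=0$. With $B=0$, we have $\cP(1)\psi=0$ and
\[
\langle\cP(\beta)\psi,\psi\rangle=\int|\nabla\psi|^2+2\beta\int A\cdot J_0+\beta^2\int(|A|^2-U)|\psi|^2 .
\]
This vanishes at $\beta=1$, so $\langle\cP'(1)\psi,\psi\rangle=-2\int|\nabla\psi|^2-2\int A\cdot J_0$. The right side is an affine function of $s$ with slope $-4\pi$. Choose $s$ so that it is zero.

Now take $B=\tau B_0$, where $B_0\ge0$ is nonzero and supported in $\{|y|<1/2\}$. This changes neither $\cP(1)\psi$ nor $\cP'(1)$. Consider the finite-dimensional kernel of $\cP(1)$ for $\tau=0$. By unique continuation, any element that is constant on a ball in $\{|y|<1/2\}$ is a multiple of $\psi$. So the form $\int B_0|\nabla\varphi|^2$ is positive definite on the complement of $\psi$ in that kernel. First order perturbation theory gives $\ker\cP(1)=\mathbb C\psi$ for small $\tau>0$.

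Regard $\cP(\beta)$ as an analytic self-adjoint family on $\dot H^1$. Near $\beta=1$ it has a simple analytic eigenvalue $\lambda(\beta)\not\equiv0$ with $\lambda(1)=\lambda'(1)=0$, and a normalized analytic eigenvector $\psi_\beta$. By \eqref{al}, the function $\alpha+|\langle\psi_\beta,q_\beta\rangle|^2/\lambda$ is regular at $1$. Also
\[
\langle\psi,q_1\rangle=\int(\cP(1)+\Delta)\psi=\int\Delta\psi\ne0 ,
\]
since $\psi=|y|^{2-n}$ near infinity. So the pole has order at least two. Finally, replace $(A,U,B)$ by $(\epsilon A(\epsilon y),\epsilon^2U(\epsilon y),B(\epsilon y))$. This multiplies $\alpha$ by a constant and, for small $\epsilon$ and $\tau$, makes the coefficients small.
\end{proof}

Fix such a guide, with $\|a-I\|_\infty$ below a small constant that depends only on $d$. Below, $c$ and $C$ are positive constants that depend only on this guide.

A dilute array of guides shifts the phase of a wave by an amount proportional to $\alpha$. We now show that $N$ arrays produce a phase of size one with total density $O(1/N)$. Choose $s_0\in(0,\log2)$ and $c_*\neq0$ such that, for $0<|s|\le s_0$, the operator $\cP(e^s)$ is invertible and $\alpha(e^s)/(c_*s^{-k})\in[1/2,2]$. For $1\le j\le N$, put $\lambda_j=e^{js_0/N}$. Let $a_j$ be the matrix \eqref{mat} built from $(A/\lambda_j,U/\lambda_j^2,B)$. It has $\cP_j(\beta)=\cP(\beta/\lambda_j)$ and $\alpha_j(\beta)=\alpha(\beta/\lambda_j)$.

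The set
\[
E_N=\{e^{(j+s)s_0/N}:\ 1\le j<N,\ 1/40\le s\le1/20\}\subset[1,2]
\]
has measure at least $c$. At such a point the $j$th term dominates $\sum_i\alpha_i$. Indeed, in units of $|c_*|(N/s_0)^k$, its modulus is between $20^k/2$ and $2\cdot40^k$, while the moduli of the other terms add up to at most $7\cdot0.95^{-k}$. So we can choose $\delta\asymp N^{-k}$ such that the functions $\theta_j=\frac{\delta}{2\beta}\sum_{i\le j}\alpha_i$ satisfy $c\le|\theta_N|\le1$ on $E_N$. Take a smooth $h$ supported in $E_N$, with $0\le h\le1$ and $\int h\ge c$. Then
\begin{equation}\label{gain}
\Big|\int\beta\,(1-e^{i\theta_N(\beta)})\,h(\beta)\,d\beta\Big|\ge c,\qquad N\delta\le C/N .
\end{equation}

\subsection{Periodic arrays}
Suppose $\zeta(t,x)$ is smooth in $t\in[t_1,t_2]$ apart from finitely many jumps, and $\zeta_{tt}-\dv a\nabla\zeta=E_0+\dv E_1$ between the jumps. Its \emph{defect} is $\int(\|E_0\|+\|E_1\|)dt$ plus the sum of the norms of the jumps of $\zeta$ and $\zeta_t$. Put $[u,\zeta]=\int(u_t\bar\zeta-u\bar\zeta_t)dx$. Differentiating in $t$, we see that a band-limited wave $u=e^{-it\sqrt D}g$ satisfies
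\begin{equation}\label{def}
\big|[u,\zeta](t_2)-[u,\zeta](t_1)\big|\le C(b,\Lambda)\|g\|\cdot\operatorname{defect}(\zeta).
\end{equation}

In this subsection, functions are $\ell$-periodic in $y$. Their $L^2$ norms are taken over the cell $C_\ell=[-\ell/2,\ell/2]^n$, with the measure $\ell^{-n}dy$. Extend $a_j$ periodically from $C_\ell$. Put
\[
T=\delta\ell^n,\qquad\nu_j=\int_{\R^n}(\lambda_{\max}(a_j(y))-1)\,dy,
\]
where the integral refers to a single guide and $\lambda_{\max}$ is the largest eigenvalue. Define the planar medium
\begin{equation}\label{slab}
a=a_j(y)-\nu_j\ell^{-n}I\quad\text{for }(j-1)T<z<jT,\ \ 1\le j\le N,\qquad a=I\quad\text{elsewhere}.
\end{equation}
The terms with $\nu_j$ will serve to write the final coefficient as a divergence. Let $\theta_0=0$ and $H_j(s)=\int e^{i\beta s-i\theta_j(\beta)}h(\beta)d\beta$. In this and the next subsection, $H_0(s)$ denotes this profile for $j=0$ when it has an argument.

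\begin{lemma}\label{plane}
There is a function $\zeta$ on $-\ell\le t\le NT+\ell$ that equals $H_0(z-t)$ near the initial time and $H_N(z-t)$ near the final time. Its defect in the medium \eqref{slab} is at most $CN\delta+o(1)$ as $\ell\to\infty$ with $N$ fixed.
\end{lemma}

\begin{proof}
We first construct approximate Bloch waves for $\beta\in\operatorname{supp}h$, omitting the index $j$. Let $\Gamma$ be the fundamental solution of $-\Delta$ in $\R^n$. Outside a ball, $\phi_\beta+\alpha\Gamma$ is harmonic and $O(|y|^{1-n})$. Let $\Gamma_\ell$ be the periodic solution of $-\Delta\Gamma_\ell=\delta_0-\ell^{-n}$, normalized so that $\Gamma_\ell-\Gamma$ vanishes at $0$. Then $\Gamma_\ell-\Gamma=\ell^{2-n}S(y/\ell)$ on $C_\ell$, where $S$ is smooth and even. With a cutoff $\vartheta$ supported inside $C_1$ and equal to $1$ near $0$, set
\[
\psi_\beta=1+\phi_\beta-\alpha(\Gamma_\ell-\Gamma)-(1-\vartheta(y/\ell))(\phi_\beta+\alpha\Gamma).
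\]
This equals $1-\alpha\Gamma_\ell$ near $\partial C_\ell$, so it is smooth and periodic. Also $|\psi_\beta-1|\lesssim\langle y\rangle^{2-n}$ and $|\nabla\psi_\beta|\lesssim\langle y\rangle^{1-n}$ on $C_\ell$, and the same bounds hold for the derivatives in $\beta$.

On the support of the guide, $\Gamma_\ell-\Gamma$ is $O(\ell^{-n})$ in $C^2$. Hence $\cP\psi_\beta-\alpha\ell^{-n}$ is $O(\ell^{-n})$ there and $O(\ell^{-n-1})$ elsewhere. It follows that, uniformly on $\operatorname{supp}h$,
\begin{equation}\label{bloch}
\|\psi_\beta-1\|+\|\nabla\psi_\beta\|=o(1),\qquad\|(\cP(\beta)-\alpha\ell^{-n})\psi_\beta\|=o(\ell^{-n}).
\end{equation}

For $|t-jT|\le\ell$, put $\zeta=H_j(z-t)$. For $(j-1)T+\ell<t<jT-\ell$, put
\[
\zeta=\int\exp\Big(i\beta(z-t)-i\theta_{j-1}-i\,\big(t-(j-1)T\big)\frac{\alpha_j}{2\beta\ell^n}\Big)\psi_{j,\beta}(y)h(\beta)\,d\beta .
\]
By \eqref{bloch} and Plancherel's theorem, the jumps are $o(1)$. On the intervals of the first kind, $\zeta$ is a free wave and $\|(a-I)\nabla\zeta\|=O(\ell^{-n/2})$. These intervals contribute $O(\ell^{1-n/2})=o(1)$, because $n\ge3$.

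On an interval of the second kind there are three errors.
\begin{itemize}
\item In the infinite array $a_j(y)$, the residual is $o(\ell^{-n})$, by \eqref{bloch} and the relation $(\beta+\alpha_j/(2\beta\ell^n))^2=\beta^2+\alpha_j\ell^{-n}+O(\ell^{-2n})$. Over the time $T$ it contributes $o(1)$.
\item Integration by parts in $\beta$ gives $|\nabla\zeta|\le C(N,m)(1+|z-t|)^{-m}$ for every $m$, uniformly in $\ell$. So the region outside the $j$th slab contributes $o(1)$.
\item The term $\nu_j\ell^{-n}I$ contributes at most $C\ell^{-n}T\sup_t\|\nabla\zeta\|\le C\delta$ for large $\ell$.
\end{itemize}
Summing over $j$ proves the lemma.
\end{proof}

\subsection{Proof of nonexistence}
Fix a radial $f\in\cN$, with frequencies in $(1/2,3)$, whose profile in \eqref{rad} is $F(s)=\int e^{i\beta s}\widehat F(\beta)d\beta$ with $\widehat F=1$ on $[1,2]$. Let $w$ be the free wave with initial value $f$.

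\begin{lemma}\label{block}
There is $c_0>0$ with the following property. Let $\epsilon>0$, and let $V_0$ be a scalar function supported in $\{r<R_0\}$ with $|V_0|\le1/2$. Then there are times $t_2>t_1>R_0$ and a field $Q_1\in C_c^\infty(\{r>R_0\})$ such that $V_1=\dv Q_1$ satisfies
\[
|V_1|\le1/2,\qquad|Q_1|\le C,\qquad\int(|V_1|+|Q_1|^2)\jx^{-n}dx<\epsilon,
\]
and, for the coefficient $1+V_0+V_1$,
\begin{equation}\label{jump}
\|W(t_1)f-W(t_2)f\|>c_0 .
\end{equation}
\end{lemma}

\begin{proof}
\emph{Step 1. A matrix coefficient.} We choose the parameters $N,\ell,\rho,R$ large, in this order, with $\rho$ an odd multiple of $\ell/2$. On the sphere $r=R$, take a maximal $3\sqrt d\,\rho$-separated set of points. Their number is comparable to $(R/\rho)^n$. At each point, introduce Cartesian coordinates $(z,y)$ with $z$ along the outer normal. The boxes $\{|z|<\rho,\ \max_i|y_i|<\rho\}$ are disjoint. Place the medium \eqref{slab} in each box, and keep $1+V_0$ elsewhere.

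The guides occupy a union $\mathcal T$ of tubes. Outside $\mathcal T$, the new perturbation is scalar and $O(\ell^{-n})$, and it lives in slabs of thickness $NT$. Hence
\begin{equation}\label{cost}
\int_{\mathcal T}\jx^{-n}dx+\int_{r>R_0}|a-I|\jx^{-n}dx\le CN\delta .
\end{equation}

Let $\vartheta_1$ be a fixed nonnegative cutoff, supported in $(-1,1)^d$ and equal to $1$ near $0$. In each box, set
\[
\widetilde\zeta=R^{-n/2}\vartheta_1\big((z,y)/\rho\big)\,\zeta(t-R,z,y),\qquad t_1=R-\ell\le t\le t_2=R+NT+\ell,
\]
with $\zeta$ from Lemma \ref{plane}. The cutoff adds $O(1/\rho)$ per unit time to the defect, and $t_2-t_1$ does not depend on $\rho$ or $R$. So the defect of $\widetilde\zeta$ in $\R^d$ is at most $CN\delta+o(1)$. At $t_1$ and $t_2$, we have $\|\widetilde\zeta\|+\|\widetilde\zeta_t\|\le C$.

In each box, $r=R+z+O(\rho^2/R)$. By \eqref{rad} for $w$ and $w_t$, and by Plancherel's theorem,
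\[
[w,\widetilde\zeta](t_1)=-4\pi i\,\omega\int\beta h\,d\beta+o(1),\qquad[w,\widetilde\zeta](t_2)=-4\pi i\,\omega\int\beta he^{i\theta_N}d\beta+o(1).
\]
Here $\omega\asymp1$ is $R^{-n}$ times the number of boxes times $\int\vartheta_1(0,y/\rho)dy$. By \eqref{gain}, these two numbers differ by at least $c$.

Let $\Delta_0$ be the left side of \eqref{jump}. Take $\chi\in C_c(0,4)$ with $0\le\chi\le1$ and $\chi=1$ on $[1/2,3]$, and put $u=e^{-it\sqrt D}\chi(\sqrt D)W(t_1)f$. At both times $t_i$,
\[
\|u-\chi(\sqrt D)w\|+\|u_t+i\sqrt D\chi(\sqrt D)w\|\le C\Delta_0 .
\]
By \eqref{cost}, $\int|a-I|^2\jx^{-n}\mu(r-t_i)dx\le CN\delta+o(1)$. So Lemma \ref{inter} gives
\[
\|u-w\|+\|u_t-w_t\|\le C\Delta_0+o(1)\qquad\text{at }t_1\text{ and }t_2,
\]
where $o(1)$ now includes terms that vanish as $N\to\infty$. Comparison with \eqref{def} yields $c\le C\Delta_0+o(1)$. This proves \eqref{jump} for the matrix coefficient, with $c_0$ depending only on the guide and $f$.

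\emph{Step 2. A scalar coefficient.} Inequality \eqref{jump} is stable under strong resolvent convergence. We use the following standard facts about uniformly elliptic symmetric coefficients \cite[Chapters 1 and 5]{JKO}. The $G$-convergence is local and metrizable. It follows from a.e.\ convergence and implies strong resolvent convergence. For periodic $b$, the coefficients $b(mx)$ $G$-converge to the homogenized matrix as $m\to\infty$.

Consider a constant matrix with eigenvalues $\mu_1,\dots,\mu_d$, the largest being $\mu_*$. In its eigencoordinates, the scalar function
\[
b(x)=\mu_*\prod_i\big(1+\sqrt{1-\mu_i/\mu_*}\ \operatorname{sgn}\sin x_i\big)
\]
has mean $\mu_*$. Its cell problems are one-dimensional, and its homogenized matrix is $\operatorname{diag}(\mu_i)$; cf.\ \cite{MS}. Approximate $a$ by constants on small cubes that meet $\mathcal T$, and apply this formula in each cube. A diagonal argument gives scalar coefficients $b_m$, equal to $a$ outside a shrinking neighborhood of $\mathcal T$, such that
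\[
b_m\xrightarrow{\ G\ }a,\qquad b_m\rightharpoonup\lambda_{\max}(a)\ \text{ weakly-}*,\qquad|b_m-1|\le1/4\ \text{ for }r>R_0 .
\]
The last bound holds because the guide was chosen close to $I$. By \eqref{cost}, $\int_{r>R_0}|b_m-1|\jx^{-n}\le CN\delta$ for large $m$.

\emph{Step 3. The divergence form.} A bounded function with mean zero on a cube of side $s$, extended by zero, is the divergence of a field supported in the cube and bounded by $Cs$ times its sup norm. This is seen by integrating in one variable at a time.

In each cell of the $j$th slab, $\lambda_{\max}(a)-1=q_j(y)-\nu_j\ell^{-n}$. Here $q_j=\lambda_{\max}(a_j)-1$ has fixed compact support and integral $\nu_j$. The field $-\vartheta(y/\ell)\nabla\Gamma*q_j$ has divergence $q_j+O(\ell^{-n})$. Correcting it by the previous remark, we represent $\lambda_{\max}(a)-1$ as the divergence of a field that has only $y$-components, is supported in the cell, and is bounded by $C\langle y\rangle^{1-n}$. The square of this bound is integrable over $\R^n$. So, in $\{r>R_0\}$,
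\[
\lambda_{\max}(a)-1=\dv Q',\qquad|Q'|\le C,\qquad\int|Q'|^2\jx^{-n}\le CN\delta .
\]

Fix a very fine cubic grid, and subtract from $b_m$ the averages of $b_m-\lambda_{\max}(a)$ over its cubes. These averages vanish outside a fixed compact set and tend to zero uniformly as $m\to\infty$. The corrected coefficient equals $1+\dv(Q'+Q'')$ in $\{r>R_0\}$, where $Q''$ is supported in that compact set and is bounded by a constant times the mesh. For large $m$, inequality \eqref{jump} still holds. Finally, mollify $Q'+Q''$ at a small scale to obtain $Q_1$. Since $N\delta\le C/N$, all the required bounds hold for large $N$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T4}]
Apply Lemma \ref{block} repeatedly with $\epsilon=2^{-i}$. At each stage, $V_0$ is the sum of the blocks already constructed. The strict inequality \eqref{jump} survives every change of the coefficient outside a sufficiently large ball, as long as $|V|\le1/2$. Otherwise we would contradict its stability under a.e.\ convergence. So we may choose each new $R_0$ so large that all earlier inequalities hold for the final coefficient. The sum $Q$ of the blocks has the stated bounds, and \eqref{jump} holds for pairs of times tending to infinity. Thus $W(t)f$ has no limit.
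\end{proof}

Two questions remain open.
\begin{itemize}
\item[1.] Does Theorem \ref{T4} hold for $d=2,3$? Our construction needs at least three transversal dimensions.
\item[2.] Can the iterated logarithm be removed from Theorem \ref{T3}?
\end{itemize}

\section{Examples}
The following coefficients satisfy the hypotheses of Theorem \ref{T1}. In general they lie outside the class treated in \cite{D}, even for $d=3$. We take $\gamma>1/2$.

\begin{itemize}
\item Let $p$ be a measurable $\mathbb Z^d$-periodic function with mean zero and $\|p\|_\infty<1$, such as a checkerboard. Then $p=\dv q$ for a bounded periodic field $q$. The function $V=\jx^{-\gamma}p$ equals $\dv(\jx^{-\gamma}q)+O(\jx^{-1-\gamma})$. Theorem \ref{T2} applies as well.

\item Let $\phi$ be supported in $[-1/2,1/2]^d$, with mean zero and $\|\phi\|_\infty<1$. Put $V=\sum_{j\in\mathbb Z^d}\phi(\langle j\rangle^{\gamma}(x-j))$. Then $V=\dv Q$ with $|Q|\lesssim\jx^{-\gamma}$, and \eqref{S} holds because $\gamma d>1$. This $V$ does not tend to zero unless $\phi=0$.

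\item One can take $V=-\frac12 1_E$ for any measurable set $E$ with $\int_E\jx^{1-d}dx<\infty$.

\item Every uniformly elliptic matrix $I+V$ that satisfies \eqref{S} and $V\hat x\cdot\hat x=0$ is admissible, with no oscillation at all.
\end{itemize}

\begin{thebibliography}{99}
\bibitem{A} S. Alinhac, The null condition for quasilinear wave equations in two space dimensions I, Invent. Math. 145 (2001), 597--618.
\bibitem{BY} S. Becker, M. Yang, Lenses make many points: pure point spectrum disproves Simon's $L^2$-conjecture, arXiv:2610.31637.
\bibitem{BD} R. Bessonov, S. Denisov, Szeg\H o condition, scattering, and vibration of Krein strings, arXiv:2203.07132.
\bibitem{CM} D. Cioranescu, F. Murat, A strange term coming from nowhere, in: Topics in the Mathematical Modelling of Composite Materials, Birkh\"auser, 1997.
\bibitem{D1} S. Denisov, Wave equation with slowly decaying potential: asymptotics and wave operators, arXiv:0908.3210.
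\bibitem{D} S. Denisov, Spatial asymptotics of Green's function for elliptic operators and applications: a.c.\ spectral type, wave operators for wave equation, arXiv:1707.00430.
\bibitem{JR} R. Jackiw, C. Rebbi, Solitons with fermion number $1/2$, Phys. Rev. D 13 (1976), 3398--3409.
\bibitem{JKO} V. Jikov, S. Kozlov, O. Oleinik, Homogenization of Differential Operators and Integral Functionals, Springer, 1994.
\bibitem{Ki} A. Kiselev, Imbedded singular continuous spectrum for Schr\"odinger operators, arXiv:math/0111200.
\bibitem{Ku} S. T. Kuroda, Scattering theory for differential operators I, II, J. Math. Soc. Japan 25 (1973), 75--104, 222--234.
\bibitem{MS} A. Marino, S. Spagnolo, Un tipo di approssimazione dell'operatore $\sum D_i(a_{ij}D_j)$ con operatori $\sum D_j(\beta D_j)$, Ann. Scuola Norm. Sup. Pisa 23 (1969), 657--673.
\bibitem{S} B. Simon, Schr\"odinger operators in the twenty-first century, in: Mathematical Physics 2000, Imperial College Press, 2000, 283--288.
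\bibitem{Y1} D. Yafaev, On the break-down of completeness of wave operators in potential scattering, Comm. Math. Phys. 65 (1979), 167--179.
\bibitem{Y2} D. Yafaev, New scattering channels in a two-body system with slowly decreasing interaction, St. Petersburg Math. J. 8 (1997), 165--182.
\bibitem{YYM} P. Yeh, A. Yariv, E. Marom, Theory of Bragg fiber, J. Opt. Soc. Am. 68 (1978), 1196--1201.
\end{thebibliography}
\end{document}
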